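\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem*{convent}{Conventions}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\hofib}{hofib}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\Fst}{F^{\mathrm{st}}}

\begin{document}
\title{Short proofs for fake wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klein and Peter resolved the loop space of the moduli space of fake wedges by a tower of principal fibrations whose layers are stable function spaces. We prove their theorem by applying one limit-preserving construction to the Goodwillie tower of the identity. The argument needs no moduli spaces of suspension spectra, and it works with any simply connected fake wedge as basepoint. We also give short proofs of their other two theorems. The one on stabilization is obtained without functor calculus and with a better estimate. The one on embeddings follows from Poincar\'e duality.
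\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A space may split stably as a wedge without splitting as a space. Klein and Peter \cite{KP} organized such splittings into a moduli space and proved three theorems about them. Their main result describes the loop space of this moduli space by means of a tower; it is Theorem \ref{thm:tower} below. Our aim is to give a direct proof of that result, and of the other two as well. The three proofs do not depend on one another, and none uses a result of \cite{KP}.

Fix based spaces $K$ and $C$ of CW homotopy type. A based space $A$ over $K\times C$ is a \emph{fake wedge} on $K$ and $C$ when
\[
\hocolim(K\leftarrow A\to C)\simeq *.
\]
It is \emph{trivial} when a chain of weak equivalences over $K\times C$ connects it to $K\vee C$.

Examples come from a codimension zero submanifold $K\subset S^n$ with boundary $E$ and closed complement $C$. Delete a point $y\in E$. This does not change the homotopy type of $K$ or of $C$, and it turns their union into $\mathbb R^n$. Hence $E\setminus y$ is a fake wedge on $K$ and $C$.

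\begin{bigthm}[{\cite[th.~A]{KP}}]\label{thm:embedding}
Let $M\subset S^n$ be a closed connected orientable submanifold of dimension $m$, where $0<m\le n-3$, and take $K$ to be a compact tubular neighborhood of $M$. If $M$ is not a homology sphere, then the fake wedge $A=E\setminus y$ is non-trivial.
\end{bigthm}

\begin{rem}
As in \cite{KP}, non-triviality is detected by a cup product. There the product is found using a section of the normal sphere bundle and a Thom class, and the general case is reduced to this one by fiberwise suspension. We find it directly by duality. The splitting of $H^*(E)$ that we use is classical; see Massey \cite{Massey}.
\end{rem}

\subsection*{The classifying space of fake wedges}
Let $\cD(K,C)$ be the classifying space of the category of fake wedges on $K$ and $C$ and weak equivalences over $K\times C$. We write $\Omega_A\cD(K,C)$ for its loop space at $A$, and we drop the subscript when $A=K\vee C$.

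Denote the $n$-th smash power of $X$ by $X^{[n]}$. Expanding a power of a wedge gives a $\Sigma_n$-equivariant decomposition
\begin{equation}\label{eq:binomial}
(K\vee C)^{[n]}=K^{[n]}\vee C^{[n]}\vee p_n(K,C),
\end{equation}
where $p_n(K,C)$ is the wedge of all the mixed terms. Let $\cW_n$ be the $n$-th Goodwillie derivative of the identity functor of based spaces. For a based space $X$ and a spectrum $L$, put $\Fst(X,L)=\Omega^\infty F(X,L)$, the space of maps $\Sigma^\infty X\to L$.

\begin{hypo}\label{hypo}
The spaces $K$ and $C$ are respectively $r$-connected and $s$-connected, where $r,s\ge1$, and they have the homotopy types of CW complexes of dimensions at most $k$ and $c$. We write
\[
\rho_n=\min(r+ns,\,nr+s)+2-\max(k,c).
\]
\end{hypo}

The case $A=K\vee C$ of the following statement is \cite[th.~C]{KP}.

\begin{bigthm}\label{thm:tower}
Assume Hypothesis \ref{hypo}, and let $A$ be a $1$-connected fake wedge on $K$ and $C$. Then $\Omega_A\cD(K,C)$ maps compatibly to a tower of based spaces
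\[
\cdots\to\delta_n\to\delta_{n-1}\to\cdots\to\delta_1
\]
with the following properties:
\begin{itemize}
\item $\delta_1$ is a point;
\item $\Omega_A\cD(K,C)\to\delta_n$ is $(\rho_n-1)$-connected, and $\Omega_A\cD(K,C)\to\holim_n\delta_n$ is a weak equivalence;
\item for $n\ge2$ there is a homotopy fiber sequence
\[
\delta_n\to\delta_{n-1}\to\Fst\big(K\vee C,\ \Sigma\cW_n\wedge_{h\Sigma_n}p_n(K,C)\big).
\]
\end{itemize}
\end{bigthm}

\begin{rem}
The idea of lifting through the Goodwillie tower is due to Klein \cite[\S6]{Klein}, who used it to study the moduli space of suspension spectra. The proof in \cite{KP} maps $\cD(K,C)$ to that moduli space, places the looped map in a fiber sequence, maps Klein's tower to a second tower, and takes fibers in a $3\times3$ diagram. Along the way Klein and Peter note that the resulting stages are spaces of lifts.

We make that description the definition, and regard it as a function of an arbitrary functor under the identity. So for $A=K\vee C$ our tower is theirs, and it rests on the same general theorems of Dwyer--Kan and Goodwillie. What is removed is the second moduli space, both auxiliary towers, and the comparisons between them. We make no claim about the unlooped conjectures of \cite{KP}. A theory of coalgebras of the kind proposed there for attacking them has since been developed by Heuts \cite{Heuts}; it is not needed here.
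\end{rem}

\subsection*{Stabilization}
For a based space $Y$ over $K\times C$, the fiberwise suspension
\[
\Sigma_CY=\hocolim(C\leftarrow Y\to C)
\]
is a based space over $\Sigma K\times C$. Likewise $\Sigma_KY$ lies over $K\times\Sigma C$. These two operations commute and preserve fake wedges.

We have $\Sigma_C(K\vee C)=\Sigma K\vee(C\wedge[0,1]_+)$, which we identify with $\Sigma K\vee C$ by collapsing the cylinder, and similarly for $\Sigma_K$. Performing both operations, in either order, gives the same identification with $\Sigma K\vee\Sigma C$.

\begin{bigthm}\label{thm:square}
Assume Hypothesis \ref{hypo}, and put $\mu=\min(2r+s-k,\ r+2s-c)+1$. Then the square of stabilization maps
\[
\xymatrix{
\Omega\cD(K,C)\ar[r]\ar[d]&\Omega\cD(\Sigma K,C)\ar[d]\\
\Omega\cD(K,\Sigma C)\ar[r]&\Omega\cD(\Sigma K,\Sigma C)
}
\]
is $\mu$-cartesian. Since $\mu\ge\rho_2-1$, it is in particular $(\rho_2-1)$-cartesian.
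\end{bigthm}

\begin{rem}
The last assertion is \cite[th.~E]{KP}. It is proved there by induction up the tower, using approximations to the layers on which stabilization takes the form $(a,b)\mapsto(\Sigma a,*)$. We observe that this formula already holds on $\Omega\cD(K,C)$, so the tower can be dispensed with. For $K=S^{r+1}$ and $C=S^{s+1}$ the estimate improves from $2\min(r,s)$ to $r+s$.
\end{rem}

\begin{convent}
All constructions are derived, and diagrams commute up to coherent homotopy. We write $F(X,Y)$ for the based function space. For based spaces over $B$, the space $F_B(X,Y)$ of maps over $B$ is the homotopy fiber of $F(X,Y)\to F(X,B)$ at the structure map of $X$.

A map is $m$-connected when all its homotopy fibers are $(m-1)$-connected. A square is $m$-cartesian when the map from its initial corner to the homotopy pullback is $m$-connected. We use three elementary facts.
\begin{enumerate}
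\item[(a)] If $X$ is a CW complex of dimension at most $d$, then $F(X,-)$ lowers the connectivity of spaces and maps, and the cartesianness of squares, by at most $d$.
\item[(b)] If $gf$ is $m$-connected and $g$ is $(m+1)$-connected, then $f$ is $m$-connected.
\item[(c)] If every map in a tower $\cdots\to X_{n+1}\to X_n$ is $m$-connected, then so is $\holim_jX_j\to X_n$. (Make the maps fibrations, and lift against $S^{i-1}\subset D^i$ for $i\le m$ one stage at a time.)
\end{enumerate}
\end{convent}

\section{Proof of Theorem \ref{thm:embedding}}

In a trivial fake wedge, a cohomology class of positive degree pulled back from $K$ has zero product with any class of positive degree pulled back from $C$. We exhibit a non-zero product of this kind in $A$. Restriction maps are left out of the notation.

As $M$ is not a homology sphere, we can choose a coefficient field for which there is a non-zero class $x\in H^i(M)=H^i(K)$ with $0<i<m$. The space $E$ is a closed connected orientable $(n-1)$-manifold. The Mayer--Vietoris sequence of $S^n=K\cup_EC$ and the sequence of the pair $(E,A)$ therefore give isomorphisms
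\begin{equation}\label{eq:MV}
H^j(K)\oplus H^j(C)\xrightarrow{\ \cong\ }H^j(E)\xrightarrow{\ \cong\ }H^j(A),\qquad 0<j<n-1.
\end{equation}

Duality in $M$ provides $x'\in H^{m-i}(K)$ with $x'x\neq0$. By \eqref{eq:MV} this product remains non-zero in $E$, so duality in $E$ provides $u\in H^{n-1-m}(E)$ with $x'xu\ne0$. Use \eqref{eq:MV} to write $u=v+w$, with $v$ from $K$ and $w$ from $C$. The class $x'xv$ comes from $H^{n-1}(K)=0$. Hence $x'xw\ne0$, and so $xw\neq0$ in $E$. The degree of $xw$ is $n-1-(m-i)<n-1$, so $xw\ne0$ in $A$ by \eqref{eq:MV}. \qed

\section{Proof of Theorem \ref{thm:tower}}

\subsection*{Two general results}
The first result converts loops in a moduli space into automorphisms.

\begin{thm}[Dwyer--Kan {\cite{DK1}, \cite[\S2]{DK2}}]\label{thm:DK}
Let $A$ be an object of a model category. The loop space at $A$ of the classifying space of the weak equivalences is equivalent to the union of the invertible components of the derived space of maps $A\to A$. This is natural for functors that preserve weak equivalences.
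\end{thm}

We apply it to based spaces over $K\times C$. For a fake wedge $A$, the defining homotopy pushout becomes a homotopy pullback in spectra. In other words,
\begin{equation}\label{eq:split}
\Sigma^\infty A\xrightarrow{\ \simeq\ }\Sigma^\infty K\times\Sigma^\infty C .
\end{equation}
Every self-map of $A$ over $K\times C$ thus induces the identity on homology. If $A$ is $1$-connected, such a map is an equivalence, and we obtain
\begin{equation}\label{eq:loops}
\Omega_A\cD(K,C)\simeq F_{K\times C}(A,A).
\end{equation}

The second result describes the Goodwillie tower $\{P_n\}$ of the identity functor $I$ of based spaces. This is the tower by which the spectra $\cW_n$ are defined.

\begin{thm}[Goodwillie {\cite[4.3]{G2}, \cite[1.13, 2.1, 2.2, \S8]{G3}}; Johnson \cite{Johnson}]\label{thm:G}
The first stage $P_1$ is $Q=\Omega^\infty\Sigma^\infty$, and $X\to\holim_nP_nX$ is a weak equivalence for $1$-connected $X$. For $n\ge2$ there is a homotopy cartesian square of functors
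\begin{equation}\label{eq:principal}
\vcenter{\xymatrix{P_n\ar[r]\ar[d]&{*}\ar[d]\\ P_{n-1}\ar[r]&R_n}}
\qquad\text{with}\qquad
R_nX=\Omega^\infty\big(\Sigma\cW_n\wedge_{h\Sigma_n}(\Sigma^\infty X)^{[n]}\big).
\end{equation}
The underlying spectrum of $\cW_n$ is a wedge of spheres of dimension $1-n$.
\end{thm}

\subsection*{The tower}
Let $G$ be any homotopy functor of based spaces equipped with a natural map $\eta\colon I\to G$. The structure maps of $A$ induce a map $GA\to GK\times GC$. Define
\[
\delta(G)=\hofib\big(F(A,GA)\to F(A,GK\times GC)\big),
\]
where the fiber is taken over the image of $\eta_A$ and is based at $\eta_A$. Evaluation at a space, products, $F(A,-)$ and homotopy fibers all commute with homotopy limits. Therefore \emph{$\delta$ preserves homotopy limits of functors under $I$}.

The map $I\to P_n$ makes \eqref{eq:principal} a square of functors under $I$. In it, the map $I\to R_n$ factors through $*$.

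\begin{proof}[Proof of Theorem \ref{thm:tower}]
Set $\delta_n=\delta(P_n)$.

\smallskip
\noindent\emph{The first stage.} By \eqref{eq:split}, the map $QA\to QK\times QC$ is an equivalence. So $\delta_1$ is contractible, and we may take it to be a point.

\smallskip
\noindent\emph{The limit.} The space $\delta(G)$ involves only the values of $G$ at the $1$-connected spaces $A$, $K$ and $C$, where the Goodwillie tower converges. Together with \eqref{eq:loops}, this gives
\[
\Omega_A\cD(K,C)\simeq\delta(I)\xrightarrow{\ \simeq\ }\holim_n\delta_n .
\]

\smallskip
\noindent\emph{The layers.} Applying $\delta$ to \eqref{eq:principal} yields a homotopy fiber sequence
\[
\delta_n\to\delta_{n-1}\to\delta(R_n).
\]
The fiber defining $\delta(R_n)$ is taken over the constant map. By the formula for $R_n$ and adjunction, it depends only on the diagram of spectra $\Sigma^\infty K\leftarrow\Sigma^\infty A\to\Sigma^\infty C$. By \eqref{eq:split} we may therefore compute it with $K\vee C$ in place of $A$. Now \eqref{eq:binomial} gives
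\[
R_n(K\vee C)\simeq R_nK\times R_nC\times\Omega^\infty\big(\Sigma\cW_n\wedge_{h\Sigma_n}p_n(K,C)\big),
\]
and the map to $R_nK\times R_nC$ is the projection. Hence
\[
\delta(R_n)\simeq\Fst\big(K\vee C,\ \Sigma\cW_n\wedge_{h\Sigma_n}p_n(K,C)\big).
\]

\smallskip
\noindent\emph{The connectivity.} Put $e=\min(r+ns,\,nr+s)$. Up to homotopy, the cells of $p_{n+1}(K,C)$ other than the basepoint have dimension at least $e+n+1$, and those of $\Sigma\cW_{n+1}$ have dimension $1-n$. Homotopy orbits do not lower connectivity, so $\Sigma\cW_{n+1}\wedge_{h\Sigma_{n+1}}p_{n+1}(K,C)$ is $(e+1)$-connected. By (a), the connectivity of $\delta(R_{n+1})$ is at least $e+1-\max(k,c)=\rho_n-1$. The map $\delta_{n+1}\to\delta_n$ is a base change of $*\to\delta(R_{n+1})$, so it too is $(\rho_n-1)$-connected. Since $\rho_n$ increases with $n$, fact (c) shows that $\holim_j\delta_j\to\delta_n$ is $(\rho_n-1)$-connected.
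\end{proof}

\section{Proof of Theorem \ref{thm:square}}

The connectivity in this section comes from a relative form of Freudenthal's theorem. Estimates of this type are well known (see \cite{BH} for a version for cubes), and we include a proof of the one we need.

\begin{lem}\label{lem:freud}
Let $Y\to Z$ be an $m$-connected map of $r$-connected based spaces, where $m\ge r\ge1$. Then the square
\[
\xymatrix{Y\ar[r]\ar[d]&\Omega\Sigma Y\ar[d]\\ Z\ar[r]&\Omega\Sigma Z}
\]
is $(m+r)$-cartesian.
\end{lem}

\begin{proof}
We may assume that $(Z,Y)$ is a CW pair in which all cells other than the basepoint have dimension at least $r+1$, and all cells outside $Y$ have dimension at least $m+1$. Replace $\Omega\Sigma$ by the naturally equivalent reduced product functor $J$ of James \cite{James}, and consider
\[
\pi_q(Z,Y)\to\pi_q(Z\cup JY,JY)\to\pi_q(JZ,JY).
\]
The pairs $(Z,Y)$ and $(JY,Y)$ are $m$-connected and $(2r+1)$-connected. By homotopy excision \cite[th.~4.23]{Hatcher}, the first map is bijective for $q\le m+2r$. A cell of $JZ$ outside $Z\cup JY$ is a product of at least two cells, one of them outside $Y$, so it has dimension at least $m+r+2$. The second map is therefore bijective for $q\le m+r$ and onto for $q=m+r+1$. Thus the map of vertical homotopy fibers is $(m+r)$-connected.
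\end{proof}

A map out of a wedge is a pair of maps. So \eqref{eq:loops} gives a splitting
\begin{equation}\label{eq:product}
\Omega\cD(K,C)\simeq U(K,C)\times V(K,C),
\end{equation}
where
\[
U(K,C)=F_{K\times C}(K,K\vee C)\quad\text{and}\quad V(K,C)=F_{K\times C}(C,K\vee C).
\]
Each factor is based at the inclusion of the summand.

\begin{lem}\label{lem:stab}
In terms of \eqref{eq:product}, the stabilization $\Omega\cD(K,C)\to\Omega\cD(\Sigma K,C)$ is homotopic to $(a,b)\mapsto(\sigma a,*)$ for a $(2r+s+1-k)$-connected map
\[
\sigma\colon U(K,C)\to U(\Sigma K,C).
\]
Symmetrically, $\Omega\cD(K,C)\to\Omega\cD(K,\Sigma C)$ is homotopic to $(a,b)\mapsto(*,\tau b)$ for an $(r+2s+1-c)$-connected map $\tau\colon V(K,C)\to V(K,\Sigma C)$.
\end{lem}

\begin{proof}
For a based space $X$ over $K\times C$, let $\Phi X=\hofib(X\to C)$, regarded as a space over $K$. Then $F_{K\times C}(K,X)$ is the space $F_K(K,\Phi X)$ of sections of $\Phi X\to K$. Pulling back along the path fibration $PC\to C$ preserves homotopy pushouts \cite[th.~25]{Mather}, so there are natural equivalences
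\[
\Phi\Sigma_CX\simeq\hocolim(PC\leftarrow\Phi X\to PC)\simeq\Sigma\Phi X
\]
over $\Sigma K$. Suspending sections thus defines a map
\[
\sigma\colon F_{K\times C}(K,X)\to F_{\Sigma K\times C}(\Sigma K,\Sigma_CX),
\]
natural in $X$.

Take $X=K\vee C$, and let $i\colon K\to X$ be the inclusion. Then $\sigma(i)$ is the inclusion of the summand $\Sigma K$ of $\Sigma_CX$, while the summand $C$ is included as an end of the double mapping cylinder. Stabilization sends a self-map $g$ of $X$ to $\Sigma_Cg$. By construction $\Sigma_Cg$ is the identity on the ends, so its second coordinate in \eqref{eq:product} is the basepoint. Its first coordinate is $(\Sigma_Cg)\circ\sigma(i)$, which is $\sigma(g\circ i)$ by naturality. This proves the formula.

It remains to estimate $\sigma$. The inclusion $K\vee C\to K\times C$ is $(r+s+1)$-connected, and hence so is its base change $\Phi X\to K$. In particular $\Phi X$ is $r$-connected. By Lemma \ref{lem:freud}, fact (a) and adjunction, the square
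\[
\xymatrix{
F(K,\Phi X)\ar[r]^-{\Sigma}\ar[d]&F(\Sigma K,\Sigma\Phi X)\ar[d]\\
F(K,K)\ar[r]^-{\Sigma}&F(\Sigma K,\Sigma K)
}
\]
is $(2r+s+1-k)$-cartesian. The induced map of vertical homotopy fibers over the identity is $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Write $U_{ij}=U(\Sigma^iK,\Sigma^jC)$ and $V_{ij}=V(\Sigma^iK,\Sigma^jC)$. By Lemma \ref{lem:stab}, the four sides of the square are, up to homotopy,
\[
\xymatrix@C=4em{
U_{00}\times V_{00}\ar[r]^{\sigma\times *}\ar[d]_{*\times\tau}&U_{10}\times V_{10}\ar[d]^{*\times\tau'}\\
U_{01}\times V_{01}\ar[r]_{\sigma'\times *}&U_{11}\times V_{11}.
}
\]
The maps $\sigma$ and $\tau$ are $\mu$-connected. The maps $\sigma'$ and $\tau'$ are $(\mu+1)$-connected, because suspending $C$ raises $s$ without changing $k$, and suspending $K$ raises $r$ without changing $c$.

Let $P$ be the homotopy pullback of the bottom and right maps. As a space over the product of their sources, $P$ depends up to equivalence only on their homotopy classes. Hence
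\[
P\simeq U_{10}\times V_{01}\times\hofib(\sigma')\times\hofib(\tau').
\]
The last two factors are $\mu$-connected, so the projection $P\to U_{10}\times V_{01}$ is $(\mu+1)$-connected. Whatever homotopy fills the square, the composite
\[
U_{00}\times V_{00}\to P\to U_{10}\times V_{01}
\]
is homotopic to $\sigma\times\tau$, which is $\mu$-connected. By (b), the map $U_{00}\times V_{00}\to P$ is $\mu$-connected.
\end{proof}

\end{document}
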